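# GLUON FRAGMENTATION INTO HEAVY QUARKONIUM TO ALL ORDERS IN THE VELOCITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The order-$\alpha_s^2$ fragmentation functions of a gluon into a heavy quark pair are derived in closed form, with exact dependence on the relative momentum, for every partial wave and for both color singlet and color octet. All the unpolarized functions are combinations of seven elementary functions of the momentum fraction $z$. The helicity dependence is also obtained. The infrared-subtracted $\delta(1-z)$ terms of the unpolarized functions are given for every channel except the $1^{--}$ octet. The $^3P_J$ coefficients, previously known through relative order $v^2$, are thus determined to all orders. For the octet $^3S_1$ channel, the order-$\alpha_s^2v^2$ correction changes the shape of the unpolarized function but not that of the longitudinal one.

## I. Introduction

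Charmonium at large transverse momentum is produced mainly by fragmentation. In his review of charm physics, Chao [1] collected the results for gluon fragmentation into $\eta_c$, $\chi_{cJ}$, $^1D_2$ states and color-octet $^3S_1$ pairs. He concluded that the octet mechanism may explain the $\psi'$ surplus, and pointed to the polarization of the $\psi'$ as a test. Each of these results is the first term of an expansion in the quark velocity $v$. For charmonium $v^2\approx0.25$–$0.30$, so the later terms matter, but they have been calculated one channel and usually one order at a time. In this paper the expansion is summed for all channels at once at order $\alpha_s^2$. The result is stated in Sec. II, derived in Secs. III and IV, and applied and compared with known cases in Sec. V.

## II. Gluon Fragmentation and the Velocity Expansion

### 1. Earlier results

In NRQCD [2] a fragmentation function is a sum of short-distance coefficients $d_n(z)$ times long-distance matrix elements. The present knowledge of the coefficients that concern us is as follows.

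• **Lowest order in $v$.** The S- and P-wave functions are due to Braaten and Yuan [3,4], and the $^1D_2$ function to Cho and Wise [5]. The order-$\alpha_s^2$ octet $^3S_1$ functions were studied in [6,7]. Ma, Qiu and Zhang [8,9] list all S- and P-wave results at this order. Higher orders in $\alpha_s$ are known for $^3P_J$ [10] and octet $^3S_1$ [11], at lowest order in $v$.

• **S waves.** The octet $^3S_1$ coefficient is known through relative order $v^4$ at order $\alpha_s$ [12]. The $v^2$ correction for $^1S_0$ was found in [13]. Cui, Xu, Li and Liu [14] have recently summed the $^1S_0$ series.

• **P waves.** He, Kniehl and Zhang [15] have recently obtained the $v^2$ corrections for $^3P_J$, and found them large and negative.

To my knowledge, $^1S_0$ is the only channel in which the order-$\alpha_s^2$ coefficient was known to all orders in $v$.

### 2. The general formula

Let the quark and antiquark have mass $m$ and momenta $\pm\mathbf q$ in their rest frame. Put

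$$
q=|\mathbf q|,\quad v=\frac qm,\quad E=\sqrt{m^2+q^2},\quad \beta=\frac qE,\quad \kappa=\frac mE,\quad \bar\kappa=1-\kappa,\quad \bar z=1-z .
$$

The operator ${\cal O}_n$ for $n={}^{2S+1}L_J$ is normalized as in [2]. It contains the color matrix $1$ or $T^i$ and the symmetric traceless product of $L$ derivatives, and it is summed over $J_z$.

We define $d_n(z)$ as the fragmentation function into a free pair in the state $n$, divided by the tree-level matrix element of ${\cal O}_n$, with no expansion in $q$. Its Taylor coefficient of $q^{2k}$ is the sum of the coefficients of the operators with $k$ extra factors of $(-\frac i2\overleftrightarrow{\mathbf D})^2$. This is the class of corrections treated in [12–15]. As in those works, operators with explicit chromoelectric or chromomagnetic fields are not included.

We shall show that the order-$\alpha_s^2$ term is

$$
d_n(z)=\frac{\alpha_s^2\,{\cal C}}{E^3}\,\frac{(2L+1)!!}{L!\,q^{2L}}\,F(z), \tag{1}
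$$

$$
\boxed{F=A^2f_1+2ABf_2+(B^2+G^2)f_3+C^2f_4+X^2f_5+2X(Af_6+Bf_7).} \tag{2}
$$

The color factor ${\cal C}$ is

| | $L+S$ even | $L+S$ odd |
|---|---|---|
| singlet | $1/(4N_c^2)$ | $0$ |
| octet | $(N_c^2-4)/[4N_c(N_c^2-1)]$ | $N_c/[4(N_c^2-1)]$ |

The amplitudes $A,B,C,G$ depend only on the state and on $v$. They are given by Eq. (17) and Table I. The amplitude $X$ vanishes except for $^3S_1$ and $^3D_1$, where it follows from Eq. (20). For $z<1$ the seven functions are

$$
\begin{aligned}
f_1&=3z-2z^2+2\bar z\ln\bar z, & f_2&=-3z+z^2-(3-2z)\ln\bar z,\\
f_3&=4z+2(2-z)\ln\bar z+\frac{2z^3}{3\bar z}, & f_4&=\frac{2z^3}{3\bar z},\\
f_5&=\frac{4\bar z}{z}+\frac{4(1-z\bar z)^2}{z\bar z}\Big[\ln\frac{\mu_F^2}{4E^2\bar z^2}-1\Big], & f_6&=-2(1+z^2+\ln\bar z),\\
f_7&=2z+2z^2+2\ln\bar z+\frac{2z^3}{3\bar z}.
\end{aligned}\tag{3}
$$

Here $\mu_F$ is the $\overline{\rm MS}$ fragmentation scale. When $X=0$, Eq. (2) extends to $z=1$ by Eqs. (23) and (27).

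## III. The Amplitude at Finite Relative Momentum

### 1. Kinematics

Consider $g^*(K)\to Q(p_1)\bar Q(p_2)g(k)$, with $P=p_1+p_2$ and $P^2=M^2=4E^2$. Let $n^\mu$ be the lightlike vector that defines $z=n\cdot P/n\cdot K$. In the gauge $n\cdot A=0$ the operator definition [16] reduces to [3,4]

$$
D(z)=\frac1{16\pi^2}\int_{M^2/z}^\infty\frac{dK^2}{(K^2)^2}\,\overline{|{\cal M}|^2}. \tag{4}
$$

The bar averages over the color of the parent and over its two polarizations with $\epsilon\cdot K=\epsilon\cdot n=0$.

We work in the rest frame of the pair, with axes $\mathbf e_1,\mathbf e_2,\mathbf e_3$ chosen so that $k=\omega(1,\mathbf e_3)$ and $n=(1,\hat{\mathbf n})$, where $\hat{\mathbf n}=(\sin\psi,0,\cos\psi)$. Define

$$
r=\frac{M^2}{K^2},\qquad u=\frac r{1-r}=\frac E\omega,\qquad \tilde u=\frac{\sqrt r}{1-r},\qquad y=\frac{\bar z}{1-r}.
$$

Let $\chi$ be the angle between $\mathbf k$ and $\mathbf n$ in the rest frame of $K$. Evaluating $n\cdot k/n\cdot K$ and $n\cdot k/n\cdot P$ gives

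$$
\cos\chi=1-2y,\qquad \cos\psi=1-\frac{2ry}z,\qquad \sin\psi=\frac{rp}z,\qquad p\equiv\frac{\sin\chi}{\sqrt r}. \tag{5}
$$

Write the parent polarization as $\epsilon=(0,\mathbf b)+l\,\epsilon_L$, with $b_3=0$ and $\epsilon_L=(\omega,(M+\omega)\mathbf e_3)/\sqrt{K^2}$. The two states in Eq. (4) are

$$
\epsilon_{(1)}:\ \mathbf b=\cos\chi\,\mathbf e_1,\ l=-\sin\chi;\qquad \epsilon_{(2)}:\ \mathbf b=\mathbf e_2,\ l=0. \tag{6}
$$

The conjugated polarization of the emitted gluon is $a=(0,\mathbf a)$ with $a_3=0$. In light-cone gauge it becomes $\tilde a=a-k\,(n\cdot a)/(n\cdot k)$.

Let $\theta,\phi$ be the polar angles of $\hat{\mathbf q}$, and put $c=\cos\theta$, $s=\sin\theta$. The quark propagators have the denominators

$$
2p_{1,2}\cdot k=M\omega\,(1\mp\beta c). \tag{7}
$$

The dependence on $\mathbf q$ separates here from that on $K^2$ and $z$. This is why the velocity expansion can be summed.

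The two quark-exchange diagrams are

$$
{\cal T}_1=\frac{\bar u_1(2p_1\cdot\tilde a+\not{\tilde a}\not k)\not\epsilon\,v_2}{2p_1\cdot k},\qquad
{\cal T}_2=-\frac{\bar u_1\not\epsilon\,(2p_2\cdot\tilde a+\not k\not{\tilde a})v_2}{2p_2\cdot k}.
$$

With the three-gluon diagram ${\cal T}_3$, the amplitude is, up to a phase,

$$
{\cal M}=g^2\big(\{T^i,T^j\}\,t_++[T^i,T^j]\,t_-\big),\qquad 2t_+={\cal T}_1+{\cal T}_2,\quad 2t_-={\cal T}_1-{\cal T}_2+{\cal T}_3. \tag{8}
$$

In terms of the Pauli bilinears $S_0=\xi^\dagger\xi'$ and $\mathbf S=\xi^\dagger\boldsymbol\sigma\xi'$, one has exactly [17]

$$
V^\mu\equiv\bar u_1\gamma^\mu v_2=(0,M\mathbf W),\qquad \bar u_1\gamma^\mu\gamma_5v_2=(2mS_0,\,-2i\,\mathbf q\times\mathbf S), \tag{9}
$$

where $\mathbf W=\mathbf S-\bar\kappa\,\hat{\mathbf q}(\hat{\mathbf q}\cdot\mathbf S)$.

### 2. The color-symmetric part

The amplitude $t_+$ obeys the Ward identities of QED. We may therefore replace $\tilde a$ by $a$, and subtract a multiple of $K$ from $\epsilon$ to make it purely spatial:

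$$
\boldsymbol\epsilon=\mathbf b+\frac{2l\sqrt r}{1+r}\,\mathbf e_3 .
$$

Split the product of three Dirac matrices into its antisymmetric and symmetric parts. Equation (9) then gives

$$
{\cal T}_{1,2}=\frac{2u\beta(\hat{\mathbf q}\cdot\mathbf a)(\boldsymbol\epsilon\cdot\mathbf W)+\beta(\mathbf a\times\boldsymbol\epsilon)\cdot(\hat{\mathbf q}\times\mathbf W)-i\kappa(\mathbf a\times\boldsymbol\epsilon)_3S_0\pm\big[\epsilon_3\,\mathbf a\cdot\mathbf W-(\mathbf a\cdot\boldsymbol\epsilon)W_3\big]}{1\mp\beta c}.
$$

In the sum, the terms in $\epsilon_3\,\mathbf a\cdot\mathbf W$ cancel. We find $t_+={\cal N}/(1-\beta^2c^2)$, with

$$
{\cal N}=-i\kappa(\mathbf a\times\mathbf b)_3S_0+\beta\big[2(\hat{\mathbf q}\cdot\mathbf a)(u\,\mathbf b\cdot\mathbf W+l\tilde uW_3)+(\mathbf a\times\mathbf b)_3(\hat{\mathbf q}\times\mathbf W)_3-c\,(\mathbf a\cdot\mathbf b)W_3\big]. \tag{10}
$$

### 3. The color-antisymmetric part

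Here we keep the light-cone polarizations. Define $\nu=n\cdot V/n\cdot P$, $\tilde V=V-\nu P$, and

$$
Z(V)=(P\cdot\tilde a)(\epsilon\cdot V)+(k\cdot\epsilon)(\tilde a\cdot V)-(\tilde a\cdot\epsilon)(k\cdot V).
$$

Adding the numerators of the quark diagrams, and evaluating the three-gluon vertex, gives

$$
(1-\beta c){\cal T}_1-(1+\beta c){\cal T}_2=\frac{2Z(V)}{P\cdot k},\qquad {\cal T}_3=\frac{4Z(\tilde V)}{M^2}+2\nu\,\tilde a\cdot\epsilon .
$$

Since $Z(P)=-(\tilde a\cdot\epsilon)P\cdot k$, the explicit terms in $\nu$ cancel. Hence

$$
t_-=\beta c\,t_++\frac{2Z(\tilde V)}{M^2(1-r)}\equiv\beta c\,t_++\boldsymbol\rho\cdot\mathbf W. \tag{11}
$$

This is an off-shell form of the known factorization of four-point gauge amplitudes [18]. The vector $\boldsymbol\rho$ does not depend on $\hat{\mathbf q}$ or $\beta$.

To evaluate it, put $\hat{\mathbf m}=(\cos\psi,0,-\sin\psi)$. The vectors $\tilde a,\epsilon,\tilde V$ are orthogonal to $n$, so their mutual products involve only their components along $\hat{\mathbf m}$ and $\mathbf e_2$. These components are $-\hat{\mathbf m}$ and $\mathbf e_2$ for $\mathbf a=\mathbf e_1$ and $\mathbf e_2$. They are $\hat{\mathbf m}$ and $\mathbf e_2$ for $\epsilon_{(1)}$ and $\epsilon_{(2)}$. For $\tilde V$ they are those of $M\mathbf W$. The other products are

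$$
P\cdot\tilde a=Ma_1\cot\frac\psi2,\qquad k\cdot\epsilon=-l\omega\sqrt r,\qquad k\cdot\tilde V=M\omega(\hat{\mathbf n}-\mathbf e_3)\cdot\mathbf W .
$$

With the first index for $\mathbf a$ and the second for $\epsilon$, this gives

$$
\boldsymbol\rho_{22}=\frac{2y\,\hat{\mathbf n}+p\,\hat{\mathbf m}}z,\qquad \boldsymbol\rho_{11}=-\boldsymbol\rho_{22}-\frac{pz}{\bar z}\hat{\mathbf m},\qquad \boldsymbol\rho_{21}=-p\,\mathbf e_2,\qquad \boldsymbol\rho_{12}=-\frac p{\bar z}\mathbf e_2. \tag{12}
$$

The behavior of Eq. (10) under $\hat{\mathbf q}\to-\hat{\mathbf q}$ shows that $t_+$ produces only even $L+S$, and $t_-$ only odd $L+S$. Both cases can therefore be projected from the single function

$$
t=t_++t_-=\frac{{\cal N}}{1-\beta c}+\boldsymbol\rho\cdot\mathbf W. \tag{13}
$$

The last term is a component of the vector current, so it produces only $^3S_1$ and $^3D_1$.

## IV. Partial Waves and Fragmentation Functions

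### 1. Helicity amplitudes

Let $\langle\cdots\rangle$ denote the average over $\hat{\mathbf q}$. To project on a state, we replace $S_0$ or $\mathbf S$ by its spin-angular function $\Phi$, normalized to $\langle|\Phi|^2\rangle=1$, and average.

The normalization of Eq. (1) is fixed as follows. In Eq. (4), $dK^2/(K^2)^2=dr/4E^2$. Decomposing the color matrices of Eq. (8) into $1$ and $T^k$, squaring and averaging gives $4{\cal C}$. For each $J_z$, the matrix element of ${\cal O}_n$ supplies the factor $(2E)^2/2M=E$ from the normalization of states. It also supplies $L!\,q^{2L}/(2L+1)!!$ from the traceless tensor. Thus Eq. (1) holds with

$$
F=\frac1{2J+1}\sum_hF_h,\qquad F_h=\int_0^zdr\ \frac12\sum_{a,\epsilon}\big|\langle t[\Phi_h]\rangle\big|^2, \tag{14}
$$

where $h$ is the angular momentum along $\hat{\mathbf n}$. Using $F_h$ in Eq. (1) gives the coefficient for a single helicity.

Let $\mathbf e_\pm=(\mathbf e_1\pm i\mathbf e_2)/\sqrt2$. By reflection symmetry it suffices to take $\mathbf a=\mathbf e_+$. The three choices $\epsilon=\mathbf e_-,\ \epsilon_L,\ \mathbf e_+$ select $\lambda=0,1,2$ units of angular momentum about $\mathbf e_3$. In polar components, Eq. (10) becomes

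$$
\begin{aligned}
{\cal N}_0&=-\kappa S_0+\beta\big[us(sW_r+cW_\theta-iW_\phi)-isW_\phi-c(cW_r-sW_\theta)\big],\\
{\cal N}_1&=\sqrt2\,\beta\tilde u\,s\,e^{i\phi}(cW_r-sW_\theta),\\
{\cal N}_2&=\beta u\,s\,e^{2i\phi}(sW_r+cW_\theta+iW_\phi),
\end{aligned}\tag{15}
$$

with $W_r=\kappa S_r$, $W_\theta=S_\theta$ and $W_\phi=S_\phi$.

Put $j=\sqrt{J(J+1)}$ and $j'=\sqrt{(J-1)(J+2)}$. The harmonics needed are $Y=\sqrt{4\pi}\,Y_{J,-\lambda}=\sqrt{2J+1}\,y_\lambda e^{-i\lambda\phi}$, where

$$
y_0=P_J,\qquad y_1=\frac{sP_J'}j,\qquad y_2=\frac{s^2P_J''}{jj'}.
$$

Legendre's equation gives

$$
\partial_\theta y_0=-sP_J',\qquad \partial_\theta y_1=\frac{j^2P_J-cP_J'}j,\qquad \partial_\theta y_2=\frac{s(j'^2P_J'-2cP_J'')}{jj'} .
$$

A spin singlet has $\Phi=Y$. For spin triplets we use the radial, electric and magnetic vector harmonics

$$
\Phi_r=\hat{\mathbf q}Y,\qquad \Phi_e=\frac{\nabla Y}j,\qquad \Phi_m=\frac{i\,\hat{\mathbf q}\times\nabla Y}j,
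$$

where $\nabla$ is the gradient on the unit sphere. The state with $L=J$ is $\Phi_m$, and

$$
\Phi_{L=J-1}=\frac{\sqrt J\,\Phi_r+\sqrt{J+1}\,\Phi_e}{\sqrt{2J+1}},\qquad \Phi_{L=J+1}=\frac{-\sqrt{J+1}\,\Phi_r+\sqrt J\,\Phi_e}{\sqrt{2J+1}}. \tag{16}
$$

Substitution in Eq. (15) gives $\langle{\cal N}_\lambda/(1-\beta c)\rangle=\sqrt{2J+1}\,H_\lambda$, with

$$
H_0=A+uB,\quad H_1=\tilde uC,\quad H_2=uG,\qquad A=\frac\beta2\int_{-1}^1\frac{\pi_A(c)\,dc}{1-\beta c}, \tag{17}
$$

and likewise for $B,C,G$. The polynomials $\pi$ are listed in Table I.

**Table I.** The polynomials in Eq. (17). For $J=0$ only the first two rows exist and $C=G=0$. For $J=1$, $G=0$.

| | $\pi_A$ | $\pi_B$ | $\pi_C$ | $\pi_G$ |
|---|---|---|---|---|
| $S=0$ | $-\kappa P_J/\beta$ | $0$ | $0$ | $0$ |
| $\Phi_r$ | $-\kappa c^2P_J$ | $\kappa s^2P_J$ | $\sqrt2\,\kappa cs^2P_J'/j$ | $\kappa s^4P_J''/(jj')$ |
| $\Phi_e$ | $-cs^2P_J'/j$ | $-cs^2P_J'/j$ | $\sqrt2\,s^2(cP_J'-j^2P_J)/j^2$ | $s^2(j'^2cP_J'+2s^2P_J'')/(j^2j')$ |
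| $\Phi_m$ | $-s^2P_J'/j$ | $-s^2P_J'/j$ | $\sqrt2\,s^2P_J'/j^2$ | $-j's^2P_J'/j^2$ |

To do the integral, expand $\pi$ in Legendre polynomials and replace each $P_\ell(c)$ by the Legendre function $Q_\ell(1/\beta)$. A related partial-wave analysis for two real photons was made by Ackleh, Barnes and Close [19].

### 2. The dependence on $z$ and on helicity

Suppose first that the state is not $^3S_1$ or $^3D_1$. Different $\lambda$ do not interfere in the sum over $h$, so Eqs. (6) and (14) give

$$
F=\int_0^zdr\,\big[(1-2y+2y^2)(H_0^2+H_2^2)+4y(1-y)H_1^2\big]. \tag{18}
$$

Change variables to $y\in[\bar z,1]$, using $dr=\bar z\,dy/y^2$, $1+u=y/\bar z$ and $\tilde u^2=u(1+u)$. Then

$$
\int_0^zdr\,(1-2y+2y^2)(1+u)^k=\begin{cases}f_1,&k=0,\\ -z^2-\ln\bar z,&k=1,\\ z+2z^3/(3\bar z),&k=2,\end{cases}
$$

$$
\int_0^zdr\,4y(1-y)\,\tilde u^2=\frac4{\bar z}\int_{\bar z}^1dy\,(1-y)(y-\bar z)=f_4 .
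$$

The cases $k=1$ and $k=2$ equal $f_1+f_2$ and $f_1+2f_2+f_3$. This establishes the first four terms of Eq. (2).

For a definite helicity, take the circular combinations of the states (6) and rotate the axis of the pair through $\psi$. In terms of Wigner functions,

$$
F_h=\frac{2J+1}2\int_0^zdr\sum_{\sigma,\sigma'=\pm}\Big[\sum_{\lambda=0}^2o^\sigma_\lambda\,d^J_{-\lambda,\sigma'h}(\psi)\,H_\lambda\Big]^2, \tag{19}
$$

where $o^+=(-y,\,-\sqrt{2y(1-y)},\,1-y)$ and $o^-=(1-y,\,-\sqrt{2y(1-y)},\,-y)$.

### 3. The $1^{--}$ octet

For $J=1$ write $Y=\sqrt3\,\hat{\mathbf q}\cdot\mathbf e$. Then $\langle\mathbf W\rangle=\sqrt3\,X\mathbf e$, with

$$
X=\frac\kappa3\ \text{ for }\Phi_r,\qquad X=\frac{\sqrt2}3\ \text{ for }\Phi_e. \tag{20}
$$

Table I gives $C=B$ for both harmonics. Therefore

$$
\langle t\rangle=\sqrt3\,\mathbf e\cdot\big[X\boldsymbol\rho+(A+uB)(\mathbf a\cdot\mathbf b)\,\mathbf e_3+l\tilde uB\,\mathbf a\big]. \tag{21}
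$$

The terms without $X$ were integrated above. The interference term in the integrand of $F$ is $2X[(A+uB)U_1+BU_2]$. From Eqs. (5) and (12),

$$
U_1=\tfrac12(\boldsymbol\rho_{22}+\cos\chi\,\boldsymbol\rho_{11})\cdot\mathbf e_3=-\frac{2y^2}z+\frac{2y(1-y)(1-2y)}{\bar z},
$$

$$
U_2=-\tfrac12up\,(\boldsymbol\rho_{21}\cdot\mathbf e_2+\boldsymbol\rho_{11}\cdot\mathbf e_1)=\frac{2y^2(1-y)}{\bar z}\Big[2+\frac1z+\frac{1-2y}{\bar z}\Big].
$$

The same change of variables gives $\int_0^zU_1\,dr=f_6$ and $\int_0^z(uU_1+U_2)\,dr=f_7$.

For the $X^2$ term, introduce the relative transverse momentum $k_T^2=M^2\bar z(z-r)/r$. Equation (12) gives

$$
\int_0^zdr\,\frac12\sum|\boldsymbol\rho|^2=\frac{4\bar z}z+\frac{4(1-z\bar z)^2}{z\bar z}\int_0^\infty\frac{k_T^2\,dk_T^2}{(k_T^2+\bar z^2M^2)^2}. \tag{22}
$$

This is the only ultraviolet divergence, and its coefficient is proportional to the gluon splitting function. Since $\boldsymbol\rho$ is independent of $\beta$, the term is renormalized exactly as at $v=0$, with $2m$ replaced by $2E$. The $\overline{\rm MS}$ value of the last integral is $\ln(\mu_F^2/\bar z^2M^2)-1$. This yields $f_5$, in agreement with Eq. (C11) of [8], and completes the derivation of Eq. (2) for $z<1$.

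### 4. The endpoint

Let $X=0$. There is then no amplitude of order $g$, and so no virtual correction at order $\alpha_s^2$. Only $f_3$ and $f_4$ are non-integrable at $z=1$.

First impose a cutoff $\omega>\Lambda$, as in [4], and let ${\cal L}=\ln(E/\Lambda)$. At fixed $r$, each of the two weights in Eq. (18) integrates over $z$ to $\frac23(1-r)$. As $\Lambda\to0$, it follows that

$$
\int_0^1f_3\,dz=\tfrac23\big({\cal L}-\tfrac32\big),\qquad \int_0^1f_4\,dz=\tfrac23({\cal L}-1).
$$

The cutoff acts only where $\bar z=O(\Lambda/E)$, so these integrals fix the distributions:

$$
\begin{aligned}
f_3&=4z+2(2-z)\ln\bar z+\frac23\Big[\frac{z^3}{(1-z)_+}+\Big({\cal L}+\frac{13}{12}\Big)\delta(1-z)\Big],\\
f_4&=\frac23\Big[\frac{z^3}{(1-z)_+}+\Big({\cal L}+\frac56\Big)\delta(1-z)\Big].
\end{aligned}\tag{23}
$$

To pass to the $\overline{\rm MS}$ scheme, we add the region $\omega<\Lambda$ in $D=3-2\varepsilon$ spatial dimensions. There the amplitude has the eikonal form $2u\beta(\hat{\mathbf q}\cdot\mathbf a)(\boldsymbol\epsilon\cdot\mathbf W)/(1-\beta c)$.

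Let primes refer to the conjugate amplitude, and put $x=\hat{\mathbf q}\cdot\hat{\mathbf q}'$. The sum over $\mathbf a$ multiplies the lowest-order product of currents by

$$
\frac{\beta^2(x-cc')}{(1-\beta c)(1-\beta c')}=\frac{\beta^2x-1}{(1-\beta c)(1-\beta c')}+\frac1{1-\beta c}+\frac1{1-\beta c'}-1 .
$$

The last three terms drop out because $\langle\mathbf W\rangle=0$. In the first, combine the denominators with a Feynman parameter $\alpha$, and put $\zeta^2=\beta^2[1-2\alpha(1-\alpha)(1-x)]$. The average of the squared denominator over the gluon direction is

$$
\sum_{k\ge0}\frac{(3/2)_k}{(D/2)_k}\zeta^{2k}=\frac{1+2\varepsilon[\tau(\zeta)-1]}{1-\zeta^2}+O(\varepsilon^2),\qquad \tau(\zeta)=\frac{\operatorname{artanh}\zeta}\zeta. \tag{24}
$$

With $1/\hat\varepsilon=1/\varepsilon-\gamma_E+\ln4\pi$, the remaining integral is

$$
\mu_\Lambda^{2\varepsilon}\int_{\omega<\Lambda}\frac{d^Dk}{(2\pi)^D\,2\omega^3}=\frac1{4\pi^2}\Big[-\frac1{2\hat\varepsilon}+\ln\frac{2\Lambda}{\mu_\Lambda}-1\Big]+O(\varepsilon). \tag{25}
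$$

The one-loop NRQCD matrix element of the octet current operator is the same integral without the cutoff, and is scaleless. After renormalization it removes the pole in the product of Eqs. (24) and (25). We subtract this pole at fixed $x$ and $\beta$, before projecting on the state. The finite remainder is proportional to $[\ln(2\Lambda/\mu_\Lambda)-\tau(\zeta)]/(1-\zeta^2)$, and can be projected in three dimensions.

A kernel that depends only on $x$ is diagonal in the orbital angular momentum $\ell$. The eigenvalues needed here are

$$
\Gamma_\ell[\varphi]=\frac12\int_{-1}^1dx\,P_\ell(x)\,(\beta^2x-1)\int_0^1d\alpha\,\frac{\varphi(\zeta)}{1-\zeta^2}. \tag{26}
$$

Let $N_\ell$ be the squared norm of the orbital-$\ell$ part of $\mathbf W[\Phi]$. For $\Phi_m$ we have $N_J=1$. For $\Phi=c_r\Phi_r+c_e\Phi_e$, Eq. (16) gives

$$
N_{J-1}=\frac{(\kappa c_r\sqrt J+c_e\sqrt{J+1})^2}{2J+1},\qquad N_{J+1}=\frac{(\kappa c_r\sqrt{J+1}-c_e\sqrt J)^2}{2J+1}.
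$$

Comparing the soft limit of Eq. (18) with the eikonal form gives $B^2+C^2+G^2=2\sum_\ell N_\ell\Gamma_\ell[1]$, so $\ln\Lambda$ cancels. The $\overline{\rm MS}$ coefficient is therefore given by Eq. (23) with

$$
{\cal L}=\ln\frac{2E}{\mu_\Lambda}-\frac{\sum_\ell N_\ell\,\Gamma_\ell[\tau]}{\sum_\ell N_\ell\,\Gamma_\ell[1]}. \tag{27}
$$

## V. Some Results for Charmonium

The low partial waves are conveniently expressed through

$$
I_k=\int_0^1\frac{c^{2k}dc}{1-\beta^2c^2},\qquad I_0=\frac{\operatorname{artanh}\beta}\beta,\qquad I_{k+1}=\frac1{\beta^2}\Big(I_k-\frac1{2k+1}\Big).
$$

Since $1-\beta^2c^2=(1+v^2s^2)/(1+v^2)$, these are analytic in $v^2$ off the cut $v^2\le-1$. The same holds for $\kappa$ and $\Gamma_\ell$. The velocity expansion of Eq. (1) therefore converges for $v^2<1$ in every channel.

• **The $\chi_{cJ}$ and the octet $^3P_J$ states.**

Table I gives the following exact amplitudes. Those not listed vanish.

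$$
\begin{aligned}
{}^3P_0:\quad&A=-\beta\kappa I_1,\qquad B=\beta\kappa(I_0-I_1),\\
{}^3P_1:\quad&A=B=-C=-\beta(I_0-I_1)/\sqrt2,\\
{}^3P_2:\quad&A=-\frac\beta{\sqrt{10}}\big[2I_1+\bar\kappa(I_1-3I_2)\big],\\
&B=-\frac\beta{\sqrt{10}}\big[I_0-I_1-\bar\kappa(I_0-4I_1+3I_2)\big],\\
&C=\beta\sqrt{3/10}\,\big[I_0-I_1-2\bar\kappa(I_1-I_2)\big],\\
&G=\beta\sqrt{3/5}\,\big[I_0-I_1-\tfrac12\bar\kappa(I_0-2I_1+I_2)\big].
\end{aligned}\tag{28}
$$

Write $d_n=\alpha_s^2{\cal C}\,\hat d_J/m^5$. Up to terms of order $v^6$,

$$
\begin{aligned}
3\hat d_0={}&f_1-4f_2+4f_3-\frac{v^2}{10}(23f_1-108f_2+124f_3)+\frac{v^4}{1400}(5169f_1-27492f_2+35204f_3),\\
\tfrac32\hat d_1={}&(f_1+2f_2+f_3+f_4)\Big(1-\frac{21}{10}v^2+\frac{4461}{1400}v^4\Big),\\
\tfrac{15}2\hat d_2={}&f_1+2f_2+7f_3+3f_4-\frac{v^2}{10}(17f_1+42f_2+175f_3+75f_4)\\
&+\frac{v^4}{1400}(3009f_1+9090f_2+43175f_3+17955f_4).
\end{aligned}\tag{29}
$$

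To the same accuracy, the ratio in Eq. (27) is $\frac56+\frac2{25}\beta^2+\frac{178}{6125}\beta^4$ for all three states. Thus

$$
{\cal L}=\ln\frac{2m}{\mu_\Lambda}-\frac56+\frac{21}{50}v^2-\frac{4877}{24500}v^4. \tag{30}
$$

With the cutoff value of ${\cal L}$, the $v^0$ terms reproduce Braaten and Yuan [4]. With Eq. (30), the $v^0$ and $v^2$ terms reproduce Eqs. (31a)–(31f) of [15], whose singlet coefficients carry an extra normalization factor $2N_c$. The agreement includes their order-$v^2$ endpoint constants $-71/450$, $7/100$ and $-7/900$. The $v^4$ and all higher terms are new.

These terms are large for charmonium. The table shows the coefficient of $1/(1-z)_+$ at $v^2=1/4$, divided by its value at $v=0$.

| | through $v^2$ | through $v^4$ | all orders |
|---|---|---|---|
| $^3P_0$ | 0.225 | 0.618 | 0.499 |
| $^3P_1$ | 0.475 | 0.674 | 0.624 |
| $^3P_2$ | 0.375 | 0.648 | 0.572 |

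For $^3P_0$ the order-$v^2$ value is less than half of the full one. To apply these numbers to a physical state one assumes $\langle v^{2k}\rangle\simeq\langle v^2\rangle^k$ [20]. The coefficients themselves do not rest on that assumption.

The three $^3P_1$ amplitudes share one factor. By Eq. (19), the shape and the helicity ratios of the $^3P_1$ coefficient at $z<1$ receive no correction at any order in $v$. This explains the constant ratio $-21/10$ observed in [15].

• **States with $L=J$.**

For every spin singlet, and for every spin triplet with $L=J$, one finds respectively

$$
F=\frac{\kappa^2}{\beta^2}Q_J^2\,f_1,\qquad F=\Big(\frac{Q_{J-1}-Q_{J+1}}{2J+1}\Big)^2\big[j^2(f_1+2f_2)+2(j^2-1)f_3+2f_4\big], \tag{31}
$$

where $Q_\ell=Q_\ell(1/\beta)$. At $J=0$ the first formula gives the correction factor $\operatorname{arsinh}^2v/[v^2(1+v^2)^{3/2}]$, which is the result of [14]. At $J=1$ and $J=2$ its lowest terms are the octet $^1P_1$ result of [8] and the $^1D_2$ result of [5]. Cho and Wise noticed that $^1D_2$ and $\eta_c$ have the same $z$ dependence. Equation (31) shows that this holds for all spin singlets and to all orders in $v$.

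• **The octet $^3S_1$ state.**

Here $\sqrt3\,(X,A,B)=(w,-{\cal A},-{\cal B})$, with

$$
w=\frac{2+\kappa}3,\qquad {\cal A}=\beta^2(I_1-\bar\kappa I_2)=\frac{v^2}3+O(v^4),\qquad {\cal B}=\beta^2\bar\kappa(I_1-I_2)=\frac{v^4}{15}+O(v^6).
$$

For $N_c=3$, Eq. (9) gives the order-$\alpha_s$ coefficient $\pi\alpha_sw^2\delta(1-z)/(24E^3)$. Its relativistic factor is $\kappa^3w^2=1-\frac{11}6v^2+\frac{191}{72}v^4+\cdots$. At order $\alpha_s^2$ and $z<1$, Eq. (2) gives

$$
d(z)=\frac{\alpha_s^2}{32E^3}\Big[w^2f_5-2w({\cal A}f_6+{\cal B}f_7)+{\cal A}^2f_1+2{\cal A}{\cal B}f_2+{\cal B}^2(f_3+f_4)\Big]. \tag{32}
$$

Rescaling the nonrelativistic function by $\kappa^3w^2$ is therefore not correct at this order, even if $m$ is replaced by $E$ in the logarithm. At order $v^2$ it misses the term

$$
\frac{\alpha_s^2v^2}{24m^3}\big[1+z^2+\ln(1-z)\big].
$$

• **Longitudinal polarization of the octet $^3S_1$ state.**

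This function enters the $\psi'$ polarization test discussed in [1]. Put $\mathbf e=\hat{\mathbf n}$ in Eq. (21), and let ${\cal H}={\cal A}+u{\cal B}$. Only two amplitudes survive:

$$
\langle t\rangle_{22}=\frac{2wy}z-{\cal H}\cos\psi,\qquad \langle t\rangle_{11}=-\frac{2wy}z-{\cal H}\cos\chi\cos\psi+{\cal B}up\sin\psi .
$$

Substitute $y=\bar z+z\eta$, so that $\cos\psi=1-2\eta$, $u=z\eta/\bar z$ and $y^2dr=z\bar z\,d\eta$. The part of $F_0$ linear in $w$ becomes

$$
-4w\int_0^1d\eta\,\big[{\cal A}\bar z(1-2\eta)+{\cal B}z\eta(3-4\eta)\big].
$$

The term in ${\cal A}$ integrates to zero. For $z<1$ the exact result is

$$
F_0=\frac{4w^2\bar z}z-\frac23w{\cal B}z+\frac12\int_0^zdr\Big[{\cal H}^2\cos^2\psi+({\cal H}\cos\chi\cos\psi-{\cal B}up\sin\psi)^2\Big]. \tag{33}
$$

Its expansion is

$$
d_{h=0}=\frac{3\alpha_s^2}{8m^3}\Big[\frac{\bar z}z\Big(1-\frac{11}6v^2+\frac{191}{72}v^4\Big)+v^4\Big(\frac{g(z)}{36}-\frac z{90}\Big)+O(v^6)\Big], \tag{34}
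$$

$$
g(z)=\int_0^zdr\,(1-2y+2y^2)\cos^2\psi=\frac{16}z-20+\frac{17z}3-\frac{2z^2}3+\frac{2\bar z(2-z)(4-z)}{z^2}\ln\bar z .
$$

At $v=0$ this is the known result [6,9]. At order $v^2$ it has the same factor as the order-$\alpha_s$ transverse coefficient, so their ratio is first corrected at order $v^4$. Depolarization through S–D mixing or through the long-distance matrix elements is a separate effect.

## VI. Conclusions

The order-$\alpha_s^2$ gluon fragmentation coefficients have been obtained for all partial waves, exactly in the relative momentum. The lowest-order results [3–5], the order-$v^2$ P-wave results [15] and the resummed $^1S_0$ result [14] are special cases of Eq. (2).

For the P waves of charmonium, truncation at order $v^2$ considerably overestimates the relativistic suppression near $z=1$. Equations (27) and (28) remove this truncation error.

For the octet $^3S_1$ channel, the order-$v^2$ correction adds a new function of $z$ to the unpolarized coefficient. It leaves unchanged the ratio of the leading longitudinal and transverse coefficients.

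Two related problems are not solved here. The $\delta(1-z)$ term of the $1^{--}$ octet at order $\alpha_s^2$ requires the one-loop amplitude at finite $q$. The color singlets with odd $L+S$, including the singlet channel of the $J/\psi$, first appear at order $\alpha_s^3$.
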